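\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Fractional Navier--Stokes--Fourier systems]{Kinetic derivation of fractional Stokes--Fourier and Navier--Stokes--Fourier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hittmeir and Merino-Aceituno showed that, for certain power laws, a linear BGK equation conserving mass, momentum and energy converges weakly to a fractional heat equation with frozen momentum. We prove strong convergence for every radial equilibrium and collision frequency with finite fourth moments, under a condition on the heat conductivity that holds whenever the fifth moment is finite. We also find the limits for the heavier tails that violate this condition, so that the whole range of power laws is covered. We then turn to the nonlinear BGK equation. For large, ill-prepared Sobolev data we derive the incompressible Navier--Stokes--Fourier system with fractional dissipation, on the whole lifespan of its strong solution. For a collision frequency vanishing on a sphere, viscosity and heat conduction are both fractional, of any prescribed order in $(1,2)$.
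\end{abstract}
\maketitle

\section{Introduction}

A linear kinetic equation whose free paths have infinite variance typically leads to fractional diffusion. For heavy-tailed equilibria this was shown by Mellet, Mischler and Mouhot \cite{MMM}, and by a moments method in \cite{M}. Degenerate collision frequencies were treated in \cite{JKO,BMP}, and a unified spectral theory is given in \cite{BM}. All these works concern one conserved quantity.

Hittmeir and Merino-Aceituno \cite{HM} considered a linear BGK operator conserving mass, momentum and energy. For well-prepared data they proved weak convergence to a system in which the temperature diffuses fractionally and the momentum is constant. They allow two regimes. The first is an equilibrium with tail $|v|^{-d-\alpha}$ and a collision frequency $|v|^\beta$, where $\alpha>5$, $5<\alpha+\beta<6$ and $\beta<(\alpha-4)/2$. The second is a Gaussian with a collision frequency equal to $|v|^\beta$ near $0$, where $d+2<\beta<d+3$. Bouin, Kanzler and Mouhot \cite{BKM} extended the first regime to an abstract class of linear operators with $\alpha>5$, $\beta<1$ and $\alpha+\beta\ne6$ (their $\beta$ has the opposite sign). Their limit theorem also gives weak convergence for well-prepared data. In addition they found the different scaling of the transversal eigenvalues.

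The linear problem is presented in \cite{HM} as a first step towards Navier--Stokes equations with a fractional Laplacian. Nonlinear limits with the usual Laplacian are well understood, see e.g.\ \cite{BU,SR,GL}, but we know of no rigorous result of this kind with fractional dissipation. In this paper we treat the linear BGK equation in the whole range of parameters, and we carry out the nonlinear limit.

Let $d\ge2$. Let $M(v)$ and $\nu(v)$ be radial, measurable and positive almost everywhere, with
\[
\int M\,dv=1,\qquad \int|v|^2M\,dv=d,\qquad \int|v|^4M\,dv=d\,b .
\]
Then $b>d$; for the Gaussian, and in \cite{HM}, $b=d+2$. Let $H=L^2(M\,dv)$, with scalar product $(a,e)=\int a\bar eM\,dv$, and let $\cN=\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}$. We denote by $\Pi$ and $P$ the orthogonal projections onto $\cN$ in $H$ and in $L^2(\nu M\,dv)$ respectively. For $f=Mh$ the equation of \cite{HM} is
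\begin{equation}\label{lin0}
\pa_th+v\cdot\nabla_xh=\nu(Ph-h).
\end{equation}
Its macroscopic moments are $\rho=(h,1)$, $m=(h,v)$ and $\theta=(h,|v|^2-d)/d$. We also use
\[
\psi=\frac{|v|^2-b}{b-d},\qquad \|\psi\|_H^2=\frac b{b-d},\qquad
\vt=\frac{(h,\psi)}{\|\psi\|_H^2}=\frac{d\theta-(b-d)\rho}{b}.
\]
Under the Boussinesq relation $\rho+\theta=0$ we have $\vt=\theta$.

For the nonlinear model write $M(v)=-G'(|v|^2/2)$ with $G(\infty)=0$, and consider
\begin{equation}\label{nl0}
\pa_tF+v\cdot\nabla_xF=\nu(v-\iota u_F)\big(\mathcal M[F]-F\big),\qquad
\mathcal M[F]=G\big(\tfrac12|v|^2-l(v)\big).
\end{equation}
Here $u_F=\int vF\,dv/\int F\,dv$ and $\iota\in\{0,1\}$. The small element $l=l(t,x,\cdot)\in\cN$ is determined by conservation of mass, momentum and energy. For $\iota=1$ the equation is Galilean invariant. If moreover $M$ is Gaussian, then $\mathcal M[F]$ is a Maxwellian and \eqref{nl0} is the model of Struchtrup \cite{S} which motivates \cite{HM}. Other profiles $G$ give BGK models of the type studied in \cite{Bo}. In all cases the linearisation at $F_0=G(|v|^2/2)$ is \eqref{lin0}.

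The rest of the introduction defines the transport coefficients and states the results. Section 2 is devoted to the Cauchy problems and to uniform estimates. In Section 3 we set up the weak formulation and study its terms. The limits are taken in Section 4.

\subsection{The classical transport coefficients and their substitutes}

In the classical Stokes--Fourier limit the viscosity is $\int v_1^2v_2^2M\nu^{-1}dv$ and the heat conductivity is $\|\psi\|_H^{-2}\int v_1^2\psi^2M\nu^{-1}dv$. These integrals may diverge. We replace them by the radial symbols
\begin{equation}\label{symbols}
\mu(\xi)=\int (v\cdot\zeta)^2\frac{\nu\,(v\cdot\xi)^2}{\nu^2+(v\cdot\xi)^2}M\,dv,\qquad
\kappa(\xi)=\frac1{\|\psi\|_H^2}\int\psi_\xi^2\frac{\nu\,(v\cdot\xi)^2}{\nu^2+(v\cdot\xi)^2}M\,dv .
\end{equation}
Here $\zeta\perp\xi$ is a unit vector, and $\psi_\xi=(|v|^2-b_\xi)/(b-d)$, where $b_\xi$ is defined by
\begin{equation}\label{bxi}
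\int(|v|^2-b_\xi)\frac{\nu^2(v\cdot\xi)^2}{\nu^2+(v\cdot\xi)^2}M\,dv=0 .
\end{equation}
Under Assumption \ref{A1} below, dominated convergence shows that $b_\xi\to b$ and $\mu,\kappa\to0$ as $\xi\to0$. It also shows that
\begin{equation}\label{sub}
\kappa(\xi)=o(|\xi|)\quad\text{as }\xi\to0
\end{equation}
whenever $\int|v|^5M\,dv<\infty$.

\subsection{Rescaled equations and function spaces}

We use a general time scale $\eta=\eta(\e)\to0$ and put $\delta=\eta/\e$. The linear problem is
\begin{equation}\label{lin}
\eta\,\pa_th^\e+\e v\cdot\nabla_xh^\e=\nu(Ph^\e-h^\e),\qquad h^\e(0)=h^{in}\in L^2_x(H),
\end{equation}
with $x\in\R^d$. In the nonlinear problem $\delta$ is also the Mach number:
\begin{equation}\label{nl}
\eta\,\pa_tF^\e+\e v\cdot\nabla_xF^\e=\nu(v-\iota u_{F^\e})\big(\mathcal M[F^\e]-F^\e\big),\qquad F^\e=F_0+\delta Mh^\e .
\end{equation}
The moments of $h^\e$ and $h^{in}$ carry the same superscripts. A hat denotes the Fourier transform in $x$, with variable $k$. We write $D=-i\nabla_x$, and $\PP$ is the projection onto divergence-free fields. The norms of $H^j(\R^d_x)$ and $L^\infty(\R^d_x)$ are $\|\cdot\|_j$ and $\|\cdot\|_\infty$. For $\cN$-valued functions they are the norms of the coefficients.

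For \eqref{nl} we fix an integer $s>d/2+1$, so that $s\geq3$. Put $\jv=(1+|v|^2)^{1/2}$. Let $w=e^{|v|^2/10}$ if $M$ is Gaussian and $w=1$ otherwise. We work in the space $\cX$ with norm
\[
\|h\|_\cX=\operatorname*{ess\,sup}_v\frac{\|h(\cdot,v)\|_s}{\varpi(v)},\qquad \varpi=\jv^2w .
\]

\subsection{Summary of the assumptions and results}

\begin{ass}[Linear equation]\label{A1}
$\int(1+\nu)\jv^4M\,dv<\infty$.
\end{ass}

This is just the condition for $\Pi$ and $P$ to be defined.

\begin{thm}\label{T1}
Let Assumption \ref{A1} hold and let $T<\infty$. As $\e\to0$, the solution of \eqref{lin} behaves as follows.
\begin{itemize}
\item[(i)] $h^\e-\Pi h^\e\to0$ in $L^2(0,T;L^2_x(H))$, and
$\sup_{t\ge0}\|\PP m^\e(t)-e^{-t\mu(\e D)/\eta}\PP m^{in}\|_0\to0$.
\item[(ii)] If \eqref{sub} holds, then $\sup_{t\ge0}\|\vt^\e(t)-e^{-t\kappa(\e D)/\eta}\vt^{in}\|_0\to0$. If in addition $\nabla\cdot m^{in}=0$ and $\rho^{in}+\theta^{in}=0$, then for every $t_0>0$
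\[
\sup_{t\ge t_0}\big\|h^\e(t)-v\cdot e^{-t\mu(\e D)/\eta}m^{in}-\psi\,e^{-t\kappa(\e D)/\eta}\theta^{in}\big\|_{L^2_x(H)}\to0 .
\]
\item[(iii)] If $\eta=o(\e)$, then $(1-\PP)m^\e$ and $\rho^\e+\theta^\e$ tend to $0$ weakly in $L^2((0,T)\times\R^d)$. Under \eqref{sub} they do so strongly in $L^2(0,T;L^2_{loc})$. If instead $\liminf_{\xi\to0}\kappa(\xi)/|\xi|>0$, then also $\theta^\e\rightharpoonup0$.
\item[(iv)] Suppose that $\e/\eta\to a_0\in[0,\infty)$ and $\kappa(\e k)/\eta\to\kappa_0|k|^\gamma$ for $k\ne0$, with $\kappa_0\in[0,\infty]$. Then $(\rho^\e,m^\e,\theta^\e)$ converges in $L^2((0,T)\times\R^d)$ to the solution of
\begin{gather*}
\pa_t\rho+a_0\nabla\cdot m=0,\qquad \pa_tm+a_0\nabla(\rho+\theta)=0,\\
\pa_t\theta+a_0\tfrac{b-d}d\nabla\cdot m+\tfrac bd\kappa_0(-\Delta)^{\gamma/2}\theta=0
\end{gather*}
with data $(\rho^{in},m^{in},\theta^{in})$. If $\kappa_0=\infty$, the last equation and its datum are replaced by $\theta=0$.
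\end{itemize}
\end{thm}

We evaluate the symbols in three regimes.
\begin{itemize}
\item[(H)] $M$ and $\nu$ are continuous and positive, $M\sim c_0|v|^{-d-\alpha}$ and $\nu\sim|v|^\beta$ at infinity, and $\alpha>4+\max(\beta,0)$.
\item[(P)] $M$ is Gaussian and $\nu=|v|^\beta$ near $v=0$, with $\beta>0$.
\item[(S)] $M$ is Gaussian and $\nu=\big||v|-1\big|^\beta$ near $|v|=1$, with $\beta>0$.
\end{itemize}
In (P) and (S), $\nu$ lies between two positive constants elsewhere. Let $\omega_\gamma(r)$ be $r^\gamma$ for $\gamma<2$, $r^2\log(1/r)$ for $\gamma=2$, and $r^2$ for $\gamma>2$. By Lemma \ref{Lsym} there are $c_m,c_\theta>0$ such that
\begin{equation}\label{asy}
\mu(\xi)\sim c_m\,\omega_{\gamma_m}(|\xi|),\qquad \kappa(\xi)\sim c_\theta\,\omega_{\gamma_\theta}(|\xi|)\qquad(\xi\to0),
\end{equation}
where
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&\text{(H)},\ \beta<1&\text{(P)},\ \beta>1&\text{(S)}\\\hline
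\gamma_\theta&\frac{\alpha-\beta-4}{1-\beta}&\frac{\beta+d}{\beta-1}&1+\frac1\beta\\
\gamma_m&\frac{\alpha-\beta-2}{1-\beta}&\frac{\beta+d+2}{\beta-1}&1+\frac1\beta
\end{array}
\]
and $\gamma_\theta=\gamma_m=\infty$ for the remaining values of $\beta$.

With $\eta=\omega_{\gamma_\theta}(\e)$, part (ii) gives the limit of \cite[Theorem 1]{HM} in the strong topology. It applies to all of (P) and to all of (H) with $\alpha>5$, including the logarithmic borderline cases. For $\alpha\le5$ condition \eqref{sub} fails and (iv) gives different limits. If $\alpha=5$, sound waves are coupled to heat conduction of order one. If $4<\alpha<5$, the temperature diffuses with order $\gamma_\theta<1$ while $\rho$ and $m$ are frozen, and sound is isothermal on the later scale $\eta=\e$.

In (H) and (P) we have $\gamma_\theta<\gamma_m$ whenever the exponents are finite. This is the obstruction to two fractional Laplacians noted in \cite{HM,BKM}. It disappears in (S), where the long flights take place at a finite nonzero speed, as they do for the phonons of \cite{JKO}.

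\begin{ass}[Nonlinear equation]\label{A2}\
\begin{itemize}
\item[(a)] $\nu$ is bounded. Either $M$ is Gaussian, or $M\asymp\jv^{-d-\alpha}$ with $\alpha>5$. In the second case $G$ is smooth near $[0,\infty)$, with $|G^{(j+1)}(r)|\le C_j(1+r)^{-j}|G'(r)|$ for all $j$ and $r\ge0$.
\item[(b)] $\delta\to0$, and $\delta^\ell\le\e$ for some $\ell\ge1$.
\item[(c)] $\mu(\e k)/\eta\to\mu_0|k|^\gamma$ and $\kappa(\e k)/\eta\to\kappa_0|k|^\gamma$ for $k\neq0$, where $\gamma\in(0,2]$, $\mu_0\in[0,\infty)$ and $\kappa_0\in[0,\infty]$. Finite limits are locally uniform on $\R^d$.
\item[(d)] If $\iota=1$, then $\nu\in C^{s+1}_b(\R^d)$ and, uniformly in $v$ and for bounded $u$,
\[
\big|\nabla_u^j\big(\nu(v-\delta u)-\nu(v)\big)\big|\le o(1)\,(\nu(v)+\eta),\qquad 0\le j\le s .
\]
\end{itemize}
\end{ass}

The limit system is
\begin{equation}\label{NSF}
\begin{aligned}
&\pa_tu+u\cdot\nabla u+\nabla p=-\mu_0(-\Delta)^{\gamma/2}u,\quad\nabla\cdot u=0,&&u(0)=\PP m^{in},\\
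&\pa_t\vt+u\cdot\nabla\vt=-\kappa_0(-\Delta)^{\gamma/2}\vt,&&\vt(0)=\vt^{in},
\end{aligned}
\end{equation}
understood through Duhamel's formula. If $\kappa_0=\infty$, the second line is replaced by $\vt=0$.

\begin{thm}\label{T2}
Let Assumption \ref{A2} hold. Let $h^\e(0)$ be bounded in $\cX$ and converge to $h^{in}$ in $L^2_x(H)$. Let $T<\infty$ be such that \eqref{NSF} has a solution $(u,\vt)\in L^\infty(0,T;H^s)$. Then for small $\e$ the solution of \eqref{nl} exists on $[0,T]$, and $h^\e(t)$ is bounded in $\cX$ uniformly in $t$ and $\e$. For all $s'<s$,
\begin{gather*}
\PP m^\e\to u\ \text{ in }L^\infty(0,T;H^{s'}),\qquad \vt^\e\to\vt\ \text{ in }L^2(0,T;H^{s'}),\\
h^\e\to v\cdot u+\psi\vt\ \text{ in }L^2(0,T;L^2_{loc}(\R^d;H)).
\end{gather*}
If $\kappa_0<\infty$, the convergence of $\vt^\e$ is also uniform in time.
\end{thm}

The data need not be small, well prepared, or in local equilibrium. Every $H^s$ datum for \eqref{NSF} is reached from the positive data $F^\e(0)=G(\frac12|v|^2-\delta(v\cdot u^{in}+\psi\vt^{in}))$. Inserting \eqref{asy} we obtain the following.

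\begin{cor}
Let Assumption \ref{A2}(a) hold and let $\eta=\e^\gamma$. For $\iota=0$, Theorem \ref{T2} applies in the following cases, in each of which $\gamma\in(1,2)$.
\begin{itemize}
\item[(i)] {\rm(S)} with $\beta>1$, and $\gamma=1+1/\beta$. Then $\mu_0,\kappa_0\in(0,\infty)$, and the limit is the full fractional Navier--Stokes--Fourier system.
\item[(ii)] {\rm(H)} with $\alpha+\beta<6$ or {\rm(P)} with $\beta>d+2$, and $\gamma=\gamma_\theta$. Then $\mu_0=0<\kappa_0<\infty$, and the limit is the Euler system with fractional heat conduction.
\item[(iii)] {\rm(H)} with $\alpha+\beta<4$ or {\rm(P)} with $\beta>d+4$, and $\gamma=\gamma_m$. Then $\mu_0>0$ and $\kappa_0=\infty$, and the limit is the fractional Navier--Stokes system.
\end{itemize}
Cases (ii) and (iii) also hold for $\iota=1$, provided $\nu\in C_b^{s+1}$ and, in {\rm(H)}, $|\nabla^j\nu|\le C\nu$ for $j\le s$.
\end{cor}

For the last claim we check (d). It is immediate in (H), and in (P) away from $v=0$. Near $0$ its left side is at most $C\delta(|v|+\delta)^{\beta-1}\le\sigma|v|^\beta+C_\sigma\delta^\beta$ for any $\sigma>0$. Moreover $\delta^\beta/\eta$ equals $\e^d$ in (ii) and $\e^{d+2}$ in (iii). Note that $|v|^\beta$ is of class $C^{s+1}$ for all $\beta>d+2$ if $s=\lfloor d/2\rfloor+2$.

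We give no rates of convergence, and we do not treat weak solutions of \eqref{NSF} beyond a possible blow-up. Unlike those of \cite{BKM}, our arguments use the BGK form of the operator.

\section{A priori estimates and the Cauchy problem}

\subsection{Integrability conditions on $M$}

Let Assumption \ref{A2} hold. For small $l\in\cN$ put
\[
\mathfrak q(l)=\frac{G(\frac12|v|^2-l(v))-G(\frac12|v|^2)}{M(v)},\qquad
W(l)=-\frac{G'(\frac12|v|^2-l(v))}{M(v)} .
\]
Then $W(0)=1$, and the differential of $\mathfrak q$ at $l$ is multiplication by $W(l)$. For the Gaussian, $W(l)=e^{l(v)}$. For heavy tails, $1+\frac12|v|^2-l(v)\asymp\jv^2$. Hence in both cases, for $|l|$ small,
\begin{equation}\label{W}
|\nabla_l^j(W^{\pm1})|\le C_jw\quad(j\ge0),\qquad \int\jv^5w^3M\,dv<\infty .
\end{equation}
Let $V=\{|v|\le\delta^{-1/4}\}$ for the Gaussian and $V=\R^d$ otherwise. Since $\eta\ge\delta^{\ell+1}$, we have for $l=O(\delta)$ and small $\e$
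\begin{equation}\label{V}
\tfrac12\le W(l)\le2\ \text{ on }V,\qquad \int_{\R^d\setminus V}\jv^5w^3M\,dv=o(\eta).
\end{equation}
We extend $\Pi$ to $L^1(\jv^2M\,dv)$ by its integral formula.

\subsection{Well-posedness and estimates for the linear equation}

Let $\cB_\xi h=(\nu+iv\cdot\xi)h-\nu Ph$. Its domain consists of those $h\in H\cap L^2(\nu M)$ for which $\cB_\xi h\in H$.

\begin{lem}\label{Llin}
Under Assumption \ref{A1}, $-\cB_\xi$ generates a contraction semigroup on $H$, and $\cB_\xi^*=\cB_{-\xi}$. Thus \eqref{lin} is solved by $\hat h=e^{-t\cB_{\e k}/\eta}\hat h^{in}$. Put $\lambda=Ph$ and $g=h-\lambda$. For each $k$ and small $\sigma>0$,
\begin{equation}\label{dis}
\int_0^\infty\|\sqrt\nu\,\hat g\|_H^2\,dt\le\frac\eta2\|\hat h^{in}\|_H^2,\qquad
\|\Pi\hat g\|_H\le C_\sigma\|\sqrt\nu\,\hat g\|_H+\varrho(\sigma)\|\hat h\|_H,
\end{equation}
where $\varrho(\sigma)\to0$ as $\sigma\to0$. Moreover, for each $k$, $\hat g\to0$ in $L^2(0,T;H)$ as $\eta\to0$.
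\end{lem}

\begin{proof}
We have $\operatorname{Re}(\cB_\xi h,h)=\|\sqrt\nu(h-Ph)\|_H^2$. To solve $(1+\cB_\xi)h=h_0$, put $z=1+iv\cdot\xi$ and $h=(h_0+\nu a)/(\nu+z)$ with $a\in\cN$. Then $h\in H\cap L^2(\nu M)$, and $Ph=a$ means
\[
\Big(\frac{\nu z}{\nu+z}a,e\Big)=\Big(\frac{\nu}{\nu+z}h_0,e\Big)\qquad\text{for all }e\in\cN .
\]
This system is solvable because $\operatorname{Re}\frac{\nu z}{\nu+z}>0$. So $\cB_\xi$ is m-accretive. By maximality, the inclusion $\cB_{-\xi}\subset\cB_\xi^*$ is an equality.

The first bound in \eqref{dis} follows from the energy identity. Splitting the velocities at $\nu=\sigma$ gives
\[
\|\Pi\hat g\|_H\le C\sigma^{-1/2}\|\sqrt\nu\,\hat g\|_H+C\|\jv^21_{\nu\le\sigma}\|_H\|\hat g\|_H .
\]
Since $\|\hat g\|_H\le\|\hat h\|_H+\|\Pi\hat g\|_H$, the second bound follows. In particular $\|\hat\lambda\|_{L^2(0,T)}\le C\|\hat h^{in}\|_H$. These estimates allow us, here and below, to compute with data in the domain and to conclude by density.

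Duhamel's formula at fixed $v$ gives $\|\hat g(\cdot,v)\|_{L^2(0,T)}\le C(|\hat h^{in}(v)|+\jv^2\|\hat h^{in}\|_H)$. So the part of $\hat g$ on $\{\nu\le\sigma\}$ is small with $\sigma$, uniformly in $\eta$. The part on $\{\nu>\sigma\}$ tends to $0$ by \eqref{dis}.
\end{proof}

\subsection{Well-posedness and estimates for the nonlinear equation}\label{Snl}

We drop the superscript $\e$. We use the Moser product and composition estimates, and the commutator estimate (see \cite{KM})
\begin{equation}\label{com}
\|[\pa^I,f_1]f_2\|_0\le C\big(\|\nabla f_1\|_\infty\|f_2\|_{s-1}+\|\nabla f_1\|_{s-1}\|f_2\|_\infty\big),\qquad|I|\le s .
\end{equation}

Since $\int F_0\,dv=1$, we have $u_F=\delta m/(1+\delta\rho)$. Put $\tilde\nu=\nu(v-\iota u_F)$ and $q(\lambda)=\delta^{-1}\mathfrak q(\delta\lambda)$. The map $a\mapsto\Pi(\nu a)$ is invertible on $\cN$. So if $\delta\|h\|_\cX$ is below a small constant $c_1$, the implicit function theorem defines $\cN$-valued functions $\lambda,\tilde\lambda$ by
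\[
\Pi\big(\nu(q(\lambda)-h)\big)=0,\qquad\Pi\big(\tilde\nu(q(\tilde\lambda)-h)\big)=0,
\]
and $\|\lambda\|_s+\|\tilde\lambda\|_s\le C\|h\|_\cX$. Equation \eqref{nl} becomes $\eta\pa_th+\e v\cdot\nabla h=\tilde\nu(q(\tilde\lambda)-h)$.

By \eqref{W} the right side is Lipschitz from the ball $\delta\|h\|_\cX\le c_1$ into $\cX$, and free transport is an isometry of $\cX$. Picard iteration therefore gives a unique mild solution. It continues as long as $\delta\|h\|_\cX<c_1$, and $\|h(t)\|_\cX$ is continuous. Nonnegativity of $F$ is preserved along characteristics.

Define $n$, $g$ and $E$ by $q(\lambda)=\lambda+\delta n$ and
\begin{equation}\label{eq}
h=\lambda+\delta n+g,\qquad\eta\pa_th+\e v\cdot\nabla h=-\nu g+E .
\end{equation}
Then $\Pi(\nu g)=\Pi E=0$, and $E=0$ if $\iota=0$. The linear equation has the same form with $n=E=0$.

Let $N(t)=\sup_{t'\le t}\|h(t')\|_\cX$. All estimates for the nonlinear equation are made under the hypothesis
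\begin{equation}\label{boot}
N(t_*)\le B,\qquad t_*=t_*(\e)\le T,
\end{equation}
where $B$ is fixed and $\e$ is small in terms of $B$. \emph{Constants $C$ do not depend on $B$}, while $C_B$ and $o(1)$ may. By \eqref{W},
\begin{equation}\label{env}
\|q(\lambda)(v)\|_s\le C\varpi\|\lambda\|_s,\qquad\|g(v)\|_s\le C\varpi N,\qquad\|n(v)\|_s\le C_B\varpi .
\end{equation}

\begin{lem}\label{LE}
For $0\le j\le s$, uniformly in $t$ and $v$,
\[
\|E(v)\|_j\le o(1)\Big(\nu\|g(v)\|_j+\nu\varpi\int\nu\jv^2\|g\|_jM\,dv+\eta\varpi\Big).
\]
\end{lem}

\begin{proof}
Assumption \ref{A2}(d) gives $\|\tilde\nu-\nu\|_s\le o(1)(\nu+\eta)$. Let $\overline W$ be the average of $W$ on the segment from $\delta\lambda$ to $\delta\tilde\lambda$. Then
\[
E=\tilde\nu\overline W(\tilde\lambda-\lambda)-(\tilde\nu-\nu)g .
\]
The matrix of $a\mapsto\Pi(\tilde\nu\overline Wa)$ differs from that of $a\mapsto\Pi(\nu a)$ by $o(1)$ in $H^s$. Hence $\Pi E=0$ implies $\|\tilde\lambda-\lambda\|_j\le o(1)\int(\nu+\eta)\jv^2\|g\|_jM\,dv$. Insert this in the formula for $E$, and use \eqref{env} in the terms containing $\eta$.
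\end{proof}

We next bound $\pa_\tau\lambda$, where $\pa_\tau=\delta\pa_t$. There is no spectral gap, so we use maximal regularity in time. Fix $p\in(1,2)$ with conjugate exponent $p'>\ell+1$. On a time interval $(0,t_1)$ put
\[
KS(t)=\int_0^t\frac\nu\eta e^{-\nu(t-t')/\eta}S(t')\,dt',\qquad
\tn S_j=\int\jv^2\|S(v)\|_{L^p(0,t_1;H^j)}M\,dv .
\]
Clearly $\tn{KS}_j\le\tn S_j$.

\begin{lem}\label{LT}
If $\tn S_j<\infty$, there is a unique $\cN$-valued function $\cT S\in L^p(0,t_1;H^j)$ with $\Pi K\cT S=\Pi KS$. It satisfies $\|\cT S\|_{L^pH^j}\le C\tn S_j$, with $C$ independent of $\eta$ and $t_1$.
\end{lem}

\begin{proof}
Suppose that $a$ is $\cN$-valued and $\Pi Ka=0$. Differentiating gives $\Pi(\nu a)=\Pi(\nu Ka)$. This is a Volterra equation with bounded kernel, so $a=0$.

For existence, extend $S$ by zero. In the Laplace variable $z/\eta$ the operator $K$ has symbol $r_v(z)=\nu/(\nu+z)$. As $\nu$ is bounded,
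\[
|r_v(z)|+|zr_v'(z)|\le C/(1+|z|)\qquad(\operatorname{Re}z\ge0).
\]
Let $A(z)a=\Pi(r_v(z)a)$ for $a\in\cN$. For fixed $z$, all the numbers $r_v(z)$ lie in one quadrant. Therefore
\[
|(A(z)a,a)|\ge\frac1{\sqrt2}\int\frac{\nu|a|^2}{|\nu+z|}M\,dv\ge\frac{c\|a\|_H^2}{1+|z|}.
\]
So $\Sigma_v(z)=r_v(z)A(z)^{-1}$ is analytic in the right half plane, and $|\Sigma_v|+|z\Sigma_v'|\le C$ uniformly in $v$. By Mikhlin's theorem for Hilbert space valued functions \cite[Theorem 6.1.6]{BL}, this bound implies that the causal multipliers $\Sigma_v(\eta\pa_t)$ are uniformly bounded on $L^p(\R;H^j)$. With a real orthonormal basis $(e_i)$ of $\cN$, take
\[
\cT S=\int\Sigma_v(\eta\pa_t)\Big[\sum_ie_i(v)S(v)\,e_i\Big]M(v)\,dv .\qedhere
\]
\end{proof}

\begin{lem}\label{Ltime}
We have $\pa_\tau\lambda=-\cT(v\cdot\nabla h)+o(1)$ in $L^p(0,t_*;H^{s-1})$. In particular, for $t\le t_*$,
\begin{equation}\label{time}
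\|\pa_\tau\lambda\|_{L^p(0,t;H^{s-1})}\le C\|N\|_{L^p(0,t)}+o(1).
\end{equation}
\end{lem}

\begin{proof}
Write $W=W(\delta\lambda)$ and $g_1=g-e^{-t/\eta}g(0)$. By \eqref{eq}, $\pa_\tau g_1+\nu g_1/\e=-\pa_\tau\lambda-v\cdot\nabla h-S$, where
\[
S=(W-1)\pa_\tau\lambda-\e^{-1}E-\e^{-1}(1-\nu)e^{-t/\eta}g(0).
\]
Thus $\nu g_1/\e=-K(\pa_\tau\lambda+v\cdot\nabla h+S)$. As $\Pi(\nu g_1)=0$, we obtain $\pa_\tau\lambda=-\cT(v\cdot\nabla h+S)$.

The initial layer is negligible, since $\|\e^{-1}e^{-t/\eta}\|_{L^p}\le\delta\eta^{-1/p'}\to0$. Put $Z=\|\pa_\tau\lambda\|_{L^pH^{s-1}}+\tn{\nu g/\e}_{s-1}$. For fixed $\e$ this is finite, by \eqref{eq} and \eqref{W}. The two identities above give
\[
Z\le C\tn{v\cdot\nabla h}_{s-1}+C\tn S_{s-1}+o(1).
\]
On the other hand, Lemma \ref{LE} and $\|W-1\|_s\le C_B\delta w$ give $\tn S_{s-1}\le o(1)(Z+1)$. On $(0,t)$ we have $\tn{v\cdot\nabla h}_{s-1}\le C\|N\|_{L^p(0,t)}$ by \eqref{W}. Hence $Z\le C_B$ and $\tn S_{s-1}=o(1)$.
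\end{proof}

In a fractional scaling $\delta\gg\e$, and the quadratic terms cannot be absorbed by the dissipation. We therefore symmetrise around the local equilibrium. This idea goes back to \cite{KM} for fluids and to \cite{LYY} for the Boltzmann equation; see \cite{BK} for a recent quasilinear treatment of the Euler limit.

\begin{prop}\label{Pen}
For $t\le t_*$,
\[
N(t)^2+\frac1\eta\int_0^t\!\!\int\nu\|g\|_s^2M\,dv\,dt'\le C+C\int_0^t\Phi\,dt',
\]
where $\Phi=(\|\pa_\tau\lambda\|_\infty+\|\nabla\lambda\|_\infty)N^2+\|\nabla\lambda\|_\infty\|\pa_\tau\lambda\|_{s-1}N$.
\end{prop}

\begin{proof}
Let $\cD=\pa_\tau+v\cdot\nabla$, so that $W\cD\lambda+\cD g=(E-\nu g)/\e$. For $|I|\le s$, the function $\Gamma_I=W\pa^I\lambda+\pa^Ig$ satisfies
\begin{equation}\label{Gam}
\cD\Gamma_I=\e^{-1}\pa^I(E-\nu g)+(\cD W)\pa^I\lambda-[\pa^I,W]\cD\lambda .
\end{equation}
By \eqref{W} and \eqref{env},
\begin{gather*}
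\|\Gamma_I\|_0\le C\varpi N,\qquad\|\nabla W\|_\infty\le C\delta w\|\nabla\lambda\|_\infty,\qquad\|\nabla W\|_{s-1}\le C\delta wN,\\
\|\cD (W^{\pm1})\|_\infty\le C\delta w\jv(\|\pa_\tau\lambda\|_\infty+\|\nabla\lambda\|_\infty).
\end{gather*}
Also, $\cD\lambda$ is a cubic polynomial in $v$ whose coefficients are linear in those of $\pa_\tau\lambda$ and $\nabla\lambda$. By \eqref{com}, the right side of \eqref{Gam} lies in $L^1_tL^2_x$ for a.e.\ $v$. This justifies the following computation.

Multiply \eqref{Gam} by $\delta^{-1}\Gamma_I/W=\delta^{-1}(\pa^I\lambda+\pa^Ig/W)$, integrate against $M\,dx\,dv$ over $\R^d\times V$, and sum over $I$. The left side gives the time derivative of
\[
\mathcal E=\frac12\sum_{|I|\le s}\int_V\!\int\frac{\Gamma_I^2}W\,dx\,M\,dv
\]
and a term containing $\cD(W^{-1})$. This term and the last two terms of \eqref{Gam} contribute at most $C\Phi\int\jv^5w^3M\,dv$.

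The product of $\eta^{-1}\pa^I(E-\nu g)$ with $\pa^I\lambda$ integrates to zero over all velocities. By \eqref{V} its integral over $V$ is therefore $o(1)$. By \eqref{V}, Lemma \ref{LE} and the Cauchy--Schwarz inequality, the product with $\pa^Ig/W$ contributes at most
\[
-\frac{\frac12-o(1)}\eta\int\nu\|g\|_s^2M\,dv+o(1).
\]
Since $\mathcal E(0)\le C$, this proves the claim with $\sup_{[0,t]}\mathcal E$ in place of $N(t)^2$.

It remains to compare the two. We have $\pa^I\lambda=P(\Gamma_I-(W-1)\pa^I\lambda)$, and $P$ is bounded on $H$. With \eqref{V} this gives $\|\lambda\|_s^2\le C\mathcal E+o(1)$. Finally, apply Duhamel's formula at fixed $v$ to $\eta\pa_th+\e v\cdot\nabla h+\nu h=\nu q(\lambda)+E$. Since $\|E(v)\|_s\le o(1)(\nu+\eta)\varpi$, we find
\[
N(t)\le N(0)+C\sup_{[0,t]}\|\lambda\|_s+o(1).\qedhere
\]
\end{proof}

\section{Weak formulation and auxiliary equation}

\subsection{An auxiliary equation}

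We use the auxiliary function of Mellet \cite{M}, as in \cite{BMP,HM}, but in Fourier variables. For $e\in\cN$ let $\chi[e]$ solve $(\nu-iv\cdot\xi)\chi[e]=\nu e$. Then
\begin{equation}\label{chi}
|\chi[e]-e|\le|e(v)|\min(1,|v||\xi|/\nu),
\end{equation}
so $\chi[e]\to e$ in $H$ as $\xi\to0$. On $\cN$ we define $Q_\xi(a,e)=(iv\cdot\xi\,a,\chi[e])$. Then $Q_\xi=R+iJ$, where
\[
R(a,e)=\int a\bar e\frac{\nu(v\cdot\xi)^2}{\nu^2+(v\cdot\xi)^2}M\,dv,\qquad
J(a,e)=\int a\bar e\frac{\nu^2\,v\cdot\xi}{\nu^2+(v\cdot\xi)^2}M\,dv .
\]
Note that $R(e,e)=\|\sqrt\nu(\chi[e]-e)\|_H^2$, and that $Q_\xi\to0$ as $\xi\to0$. The form $R$ vanishes on pairs of opposite parity in $v$, and $J$ vanishes on pairs of equal parity.

\subsection{The weak formulation}

Let $\xi=\e k$ and $q=\lambda+\delta n$. Testing \eqref{eq} with $\chi[e]$ gives
\[
\eta\frac d{dt}(\hat h,\chi[e])=-(\nu\hat h,e)+(\nu\hat q+\hat E,\chi[e]).
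\]
Now $(\nu\hat h,e)=(\nu\hat q,e)$, $(\hat E,e)=0$ and $\nu(\chi[e]-e)=iv\cdot\xi\,\chi[e]$. Since $\e\delta=\eta$, we obtain
\begin{equation}\label{weak}
\frac d{dt}(\hat h,\chi[e])=-\frac1\eta Q_{\e k}(\hat\lambda,e)-(iv\cdot k\,\hat n,\chi[e])+\frac1\eta(\hat E,\chi[e]-e).
\end{equation}
For the linear equation the last two terms are absent.

\subsection{Convergence properties}

We identify $a\in\cN$ with its moments $(\rho_a,m_a,\theta_a)$. The acoustic operator
\[
\cA(\rho,m,\theta)=\big(\nabla\cdot m,\ \nabla(\rho+\theta),\ \tfrac{b-d}d\nabla\cdot m\big)
\]
equals $\Pi\,v\cdot\nabla$ when $M$ has a fifth moment. Its symbol $i\cA_k$ is skew-adjoint on $\cN\subset H$. The kernel is spanned by $\psi$ and the $v\cdot\zeta$ with $\zeta\perp k$. On the orthogonal complement $\operatorname{span}\{|v|^2,v\cdot k\}$ the eigenvalues are $\pm i\sqrt{b/d}\,|k|$. We write $y=y_{sl}+y_{ac}$ for the corresponding splitting of an $\cN$-valued function into its slow and acoustic parts.

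\begin{lem}\label{LQ}
Under Assumption \ref{A1}, as $\xi\to0$,
\[
Q_\xi(a,e)=i(\cA_\xi a,e)+\tfrac b{b-d}\kappa(\xi)\theta_a\bar\theta_e+o(|\xi|)\|a\|_H\|e\|_H .
\]
\end{lem}

\begin{proof}
Write $a=\theta_a\psi_\xi+a'$ with $a'$ affine, and likewise for $e$. We have $Q_\xi(\psi_\xi,\psi_\xi)=\|\psi\|_H^2\kappa(\xi)$. In all other terms the integrand divided by $|\xi|$ is dominated by $C\jv^4M$, and we pass to the limit.
\end{proof}

The next lemma decouples the slow modes exactly from the sound waves.

\begin{lem}\label{Lslow}
Let Assumption \ref{A1} hold. Let $e=v\cdot\zeta$ with a unit vector $\zeta\perp\xi$, or let $e=\psi$ and assume \eqref{sub}. For small $\xi\neq0$ there are $e_\xi\in\cN$ and $z>0$ such that
\[
Q_\xi(a,e_\xi)=z\,(a,e)\quad\text{for all }a\in\cN,\qquad R(e_\xi,e_\xi)\le Cz,\qquad e_\xi-e\to0 .
\]
In the first case $z=\mu(\xi)$. In the second, $z/\kappa(\xi)\to1$, so that $\sup_{t\ge0}|e^{-tz}-e^{-t\kappa(\xi)}|\to0$.
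\end{lem}

\begin{proof}
In the first case $e_\xi=e$ works, by reflection symmetry.

In the second case take $\xi=(r,0,\dots,0)$ with $r>0$. By Lemma \ref{LQ} and \eqref{sub}, $R=o(r)$ on all of $\cN$. We seek $e_\xi=\psi_\xi+x_1+ix_2v_1$, with $x_1,x_2$ real, such that $Q_\xi(v_1,e_\xi)=Q_\xi(|v|^2,e_\xi)=0$. By \eqref{bxi}, $J(v_1,\psi_\xi)=0$, so the conditions read
\[
x_1J(v_1,1)-x_2R(v_1,v_1)=0,\qquad x_1R(|v|^2,1)+x_2J(|v|^2,v_1)=-R(|v|^2,\psi_\xi).
\]
The matrix of this system is $r\operatorname{diag}(1,d)+o(r)$. By Cauchy--Schwarz the right side is $o(\sqrt{r\kappa})$. Hence $|x_1|+|x_2|=o(\sqrt{\kappa/r})$. It follows that $e_\xi\to\psi$ and $R(e_\xi-\psi_\xi,e_\xi-\psi_\xi)=o(\kappa)$, and so $R(e_\xi,e_\xi)\sim\|\psi\|_H^2\kappa$.

By symmetry, $Q_\xi(\cdot,e_\xi)$ also vanishes on $v_2,\dots,v_d$. Thus it vanishes on the orthogonal complement of $\psi$ in $\cN$, and it has the form $z(\cdot,\psi)$. Since $|e_\xi(v)|^2$ is even, $J(e_\xi,e_\xi)=0$. Therefore $z=R(e_\xi,e_\xi)/(e_\xi,\psi)$, which is real and equivalent to $\kappa$.
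\end{proof}

\begin{lem}\label{Lsym}
The asymptotics \eqref{asy} hold in the regimes {\rm(H), (P)} and {\rm(S)}.
\end{lem}

\begin{proof}
In each regime $\nu$ is bounded below near the sphere $|v|^2=b$. This region contributes $O(|\xi|^2)$ to $R(1,1)$, and elsewhere $1\le C\psi^2$. Since $R(\psi,\psi)\ge c|\xi|^2$, we get $R(1,1)\le CR(\psi,\psi)$. As $b_\xi\to b$, it follows that $\|\psi\|_H^2\kappa\sim R(\psi,\psi)$.

In polar coordinates, both $\mu(\xi)$ and $R(\psi,\psi)$ take the form
\[
\int_0^\infty\Theta(y/|\xi|)\Psi'(y)\,dy,\qquad
\Theta(L)=\int_{|v|>L\nu}\phi^2\nu M\,dv,\qquad
\Psi(y)=\int_{\mathbb S^{d-1}}\frac{y^2\omega_1^2}{1+y^2\omega_1^2}\,\omega_2^{\,j}\,d\omega .
\]
Here $d\omega$ is normalised, and $(\phi,j)$ is $(|v|,2)$ or $(\psi,0)$ respectively. The function $\Theta$ is bounded. The function $\Psi'$ is integrable, with $0\le\Psi'(y)\le Cy$ and $\Psi'(y)\sim cy$ at $0$.

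If $\Theta(L)\sim cL^{-\gamma}$ with $0<\gamma<2$, dominated convergence shows that the integral is equivalent to $c'|\xi|^\gamma$. If $\gamma=2$, the range $|\xi|\ll y\ll1$ dominates and gives $c'|\xi|^2\log(1/|\xi|)$. If $\int L\Theta\,dL<\infty$, the substitution $y=|\xi|L$ gives $c'|\xi|^2$.

For large $L$ the set $\{|v|>L\nu\}$ is asymptotically $|v|>L^{1/(1-\beta)}$ in (H), $|v|<L^{-1/(\beta-1)}$ in (P), and $||v|-1|<L^{-1/\beta}$ in (S). In the last two cases there is also a Gaussian tail $|v|\ge cL$, which is negligible. Integrating $\phi^2\nu M$ over these sets gives the exponents in the table. For the remaining $\beta$ the set is empty or consists of the Gaussian tail.
\end{proof}

Sound waves are removed by dispersion, as in \cite{U,DG}. We need a version that allows an error which merely tends to zero.

\begin{lem}\label{Ldisp}
Let $\delta\to0$ and $t_*\le T$. Let $y$ be $\cN$-valued and bounded in $L^\infty(0,t_*;L^2_x)$, with Fourier support in a fixed annulus. If $r=\pa_\tau y+\cA y\to0$ in $L^1_tL^2_x$, then $y_{ac}\to0$ in $L^1_tL^\infty_x$.
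\end{lem}

\begin{proof}
For $d\ge2$ and $\hat\varphi$ supported in the annulus, the Strichartz estimate \cite{KT} gives $\|e^{i\tau|D|}\varphi\|_{L^6_{\tau,x}}\le C\|\varphi\|_0$. By Bernstein's inequality the same holds in $L^6_\tau L^\infty_x$. On a time interval $I$ of length at most $L\delta$, Duhamel's formula then yields
\[
\int_I\|y_{ac}\|_\infty\,dt\le C\delta L^{5/6}\|y\|_{L^\infty_tL^2_x}+CL\int_I\|r\|_0\,dt .
\]
Summing over at most $1+T/(L\delta)$ intervals, we find $\limsup\|y_{ac}\|_{L^1_tL^\infty_x}=O(L^{-1/6})$. Now let $L\to\infty$.
\end{proof}

\begin{lem}\label{Lac}
For the nonlinear equation under \eqref{boot}, we have on $(0,t_*)$
\begin{equation}\label{relax}
\int\jv\|g(v)\|_{L^2_tH^s}^2M\,dv\to0 .
\end{equation}
Moreover $\lambda_{ac}\to0$ in $L^r_tW^{1,\infty}_x$ for all $r<\infty$, and $\pa_\tau\lambda\to0$ in $L^p_tL^\infty_x$.
\end{lem}

\begin{proof}
Proposition \ref{Pen} and \eqref{time} give
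\begin{equation}\label{disn}
\int_0^{t_*}\!\!\int\nu\|g\|_s^2M\,dv\,dt\le C_B\,\eta .
\end{equation}
Using this on $\{\nu>\sigma,\ |v|<1/\sigma\}$ and \eqref{env} on the complement proves \eqref{relax}. By Cauchy--Schwarz, $\tn{v\cdot\nabla(h-\lambda)}_{s-1}\to0$. Since $\cT$ is the identity on $\cN$-valued functions, Lemma \ref{Ltime} gives
\[
\pa_\tau\lambda+\cA\lambda=-\cT\big((1-\Pi)v\cdot\nabla\lambda\big)+o(1)\qquad\text{in }L^p_tH^{s-1}.
\]

The argument of $\cT$ is a finite sum of terms $\varphi(v)y(t,x)$. Here $|\varphi|\le C\jv^3$, $\Pi\varphi=0$, and $y$ is a coefficient of $\nabla\lambda$. By \eqref{time}, $y$ and $\pa_\tau y$ are bounded in $L^p_tH^{s-2}$. After subtracting $e^{-t/\delta}y(0)$, whose norm is $O(\delta^{1/p})$, we may assume $y(0)=0$.

Choose $a_\sigma\in\cN$ such that $\varphi_\sigma=1_{\nu>\sigma}(\varphi-a_\sigma)$ satisfies $\Pi\varphi_\sigma=0$. As $\sigma\to0$ we have $a_\sigma\to0$, and so $\varphi_\sigma\to\varphi$ in $L^1(\jv^2M)$. Since $K[\varphi_\sigma(y+\e\nu^{-1}\pa_\tau y)]=\varphi_\sigma y$, the function in brackets is annihilated by $\cT$. Therefore
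\[
\|\cT(\varphi y)\|_{L^pH^{s-2}}\le C_B\big(\|\varphi-\varphi_\sigma\|_{L^1(\jv^2M)}+\e/\sigma\big).
\]
Thus $\pa_\tau\lambda+\cA\lambda\to0$ in $L^p_tH^{s-2}$. It is bounded in $L^p_tH^{s-1}$, so it also tends to $0$ in $L^p_tL^\infty_x$.

Apply Lemma \ref{Ldisp} to the part of $\lambda$ with $k_0^{-1}\le|k|\le k_0$. The other frequencies contribute at most $C_B(k_0^{-d/2}+k_0^{d/2+1-s})$ in $W^{1,\infty}$. Hence $\lambda_{ac}\to0$ in $L^1_tW^{1,\infty}_x$, and by boundedness in every $L^r_tW^{1,\infty}_x$. The last claim follows because $\cA\lambda=\cA\lambda_{ac}$.
\end{proof}

\section{Derivation of the macroscopic dynamics}

\subsection{Derivation of the linear limits}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\|\hat h(t,k)\|_H\le\|\hat h^{in}(k)\|_H$, dominated convergence allows us to fix $k\ne0$. The only exception is the local convergence in (iii). By Lemma \ref{Llin} and \eqref{chi}, for every $e\in\cN$,
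\begin{equation}\label{close}
(\hat h,\chi[e])-(\hat h,e)\to0\ \text{ uniformly in }t,\qquad\hat h-\hat\lambda\to0\ \text{ in }L^2(0,T;H).
\end{equation}
This contains the first assertion of (i).

\emph{Slow modes.} Take $e,e_\xi,z$ from Lemma \ref{Lslow}, with $\xi=\e k$, and put $y=(\hat h,\chi[e_\xi])$. By \eqref{weak},
\[
\eta y'+zy=z\big((\hat h,\chi[e_\xi]-e)+(\hat g,e)\big).
\]
We integrate this equation, using \eqref{dis} and the Cauchy--Schwarz inequality in time:
\begin{equation}\label{unif}
\sup_{t\ge0}\big|(\hat h(t),e)-e^{-tz/\eta}(\hat h^{in},e)\big|\le C\big(\|\chi[e_\xi]-e\|_H+\varrho(\sigma)+C_\sigma\sqrt z\big)\|\hat h^{in}\|_H .
\end{equation}
Letting $\e\to0$ and then $\sigma\to0$ proves (i) and the first part of (ii).

\emph{Well-prepared data.} Estimate \eqref{unif} holds for all data, and with $-\xi$ in place of $\xi$. By duality,
\[
\sup_{t\ge0}\|e^{-t\cB_\xi}e-e^{-tz}e\|_H\to0 .
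\]
This handles $\Pi h^{in}=v\cdot m^{in}+\psi\theta^{in}$, so it remains to consider data with $\Pi h^{in}=0$. Choose a time scale $\eta_1\to0$ with $\eta+|Q_{\e k}|=o(\eta_1)$. On this scale, \eqref{weak} and \eqref{close} show that the solution tends to $0$ in $L^2(0,1;H)$. Its norm is nonincreasing, so $e^{-\cB_{\e k}/\eta_1}\hat h^{in}\to0$. Since $t_0/\eta\ge1/\eta_1$ for small $\e$, (ii) follows.

\emph{Proof of (iii).} Multiply \eqref{weak} by $\eta/\e$, and take $e=1$ and $e=v\cdot k$. The left side tends to $0$ in distributions. By Lemma \ref{LQ} and \eqref{close}, $k\cdot\hat m^\e$ and $\hat\rho^\e+\hat\theta^\e$ tend weakly to $0$ in $L^2(0,T)$. If $\kappa(\xi)\ge c|\xi|$, take $e=(|v|^2-d)/d$ and multiply by $\eta/\kappa(\e k)$ instead. This gives $\hat\theta^\e\rightharpoonup0$.

Now assume \eqref{sub}. By density we may suppose that $\hat h^{in}$ is supported in an annulus. Define the $\cN$-valued function $y$ by $(\hat y,e)=(\hat h,\chi[e])$ for all $e\in\cN$. By \eqref{weak}, \eqref{close} and Lemma \ref{LQ}, $\pa_\tau y+\cA y\to0$ in $L^2_{t,x}$. Lemma \ref{Ldisp} and the $L^\infty_tL^2_x$ bound give the strong local convergence.

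\emph{Proof of (iv).} Define $y$ in the same way, and note that $\theta_e=(b-d)/d$ for $e=(|v|^2-d)/d$. If $\kappa_0<\infty$, then by Lemma \ref{LQ} the form $Q_{\e k}/\eta$ converges to the symbol of the stated system. The claim follows from \eqref{weak}, \eqref{close} and Gronwall's lemma.

If $\kappa_0=\infty$, put $\Lambda=b\kappa(\e k)/(d\eta)\to\infty$. Then $\theta_{\hat y}'+\Lambda\theta_{\hat y}=\Lambda r_1+r_2$, where $r_1\to0$ and $r_2$ is bounded in $L^2(0,T)$. By Young's inequality $\theta_{\hat y}\to0$ in $L^2(0,T)$. We pass to the limit in the other two equations as before.
\end{proof}

\subsection{Derivation of the fractional Navier--Stokes--Fourier system}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $B>\sup_\e\|h^\e(0)\|_\cX$, and let $t_*\le T$ be the largest time for which \eqref{boot} holds. We prove convergence on $(0,t_*)$, and then show that $t_*=T$ for a suitable $B$. Note that \eqref{sub} holds. Put
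\[
U^\e=(\PP m^\e,\vt^\e),\qquad U=(u,\vt),\qquad\cC(U)=\big(\PP(u\cdot\nabla u),\,u\cdot\nabla\vt\big),
\]
and let $\Lambda_\e=\eta^{-1}\operatorname{diag}(\mu(\e D),\kappa(\e D))\ge0$.

\emph{Step 1: the convective terms.} Write $u^\e=\PP m^\e$ and $\lambda_0=v\cdot u^\e+\psi\vt^\e=(\Pi h)_{sl}$. By \eqref{relax}, $\lambda_{sl}-\lambda_0\to0$ in $L^2_tH^s$. With Lemma \ref{Lac} we get
\begin{equation}\label{l0}
\lambda-\lambda_0\to0\quad\text{in }L^r_tW^{1,\infty}_x\text{ for all }r<\infty .
\end{equation}
Let $n_0=G''(|v|^2/2)\lambda_0^2/(2M)$. Taylor's formula and \eqref{W} give
\begin{equation}\label{n0}
\|n(v)-n_0(v)\|_0\le C_B\varpi\,(\delta+\|\lambda-\lambda_0\|_\infty).
\end{equation}
Since $v_jG''=-\pa_{v_j}M$, we have $(v_jn_0,e)=\frac12\int\pa_{v_j}(\lambda_0^2e)M\,dv$ for real $e\in\cN$. There is no boundary term, because $M$ is Gaussian or $\alpha>5$. Parity and $\int v_j^2\psi M\,dv=0$ then yield
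\begin{equation}\label{flux}
(v_jn_0,v_i)=u^\e_iu^\e_j+\pi\,1_{i=j},\qquad(v_jn_0,\psi)=\|\psi\|_H^2\,u_j^\e\vt^\e,
\end{equation}
with a scalar function $\pi$. The term containing $\pi$ is removed by $\PP$.

\emph{Step 2: the approximate equation.} Let $|k|\le k_0$. Take $e,e_\xi,z$ from Lemma \ref{Lslow}, and put $y=(\hat h,\chi[e_\xi])$. Then \eqref{weak} reads
\[
y'+\frac z\eta y=-(iv\cdot k\,\hat n_0,e)+\frac z\eta r_1+r_2+\frac{\sqrt z}\eta r_3,
\]
with the following remainders.

The term $r_1=(\hat h,\chi[e_\xi]-e)+(\hat g+\delta\hat n,e)$ tends to $0$ in $L^2_{t,k}$, by \eqref{chi} and \eqref{relax}.

By Lemma \ref{LE} and \eqref{disn} we can split $E=E_1+E_2$. Here $\nu^{-1/2}E_1$ is $o(\sqrt\eta)$ in $L^2_{t,x}(H)$, and $\|E_2(v)\|_0\le o(\eta)\varpi$. We put $r_3=z^{-1/2}(\hat E_1,\chi[e_\xi]-e_\xi)$. Since $R(e_\xi,e_\xi)\le Cz$, we have $\|r_3\|_{L^2_{t,k}}=o(\sqrt\eta)$.

Finally, $r_2$ contains the contribution of $E_2$ and the difference $(iv\cdot k\,\hat n_0,e)-(iv\cdot k\,\hat n,\chi[e_\xi])$. It tends to $0$ in $L^1_tL^2_k$, by \eqref{l0}, \eqref{n0}, \eqref{chi} and dominated convergence with the majorant $C_B\jv^5wM$.

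In Duhamel's formula, the contributions of $r_2$ and $r_3$ tend to $0$ in $L^\infty_tL^2_k$; for $r_3$ use Cauchy--Schwarz in time. The contribution of $r_1$ tends to $0$ in $L^2_{t,k}$, and in $L^\infty_tL^2_k$ if $z/\eta$ is bounded. By Lemma \ref{Lslow} we may replace $z$ by $\mu$ or $\kappa$ in the other terms. Define $\tilde U$ and $Y$ by
\[
\pa_t\tilde U+\Lambda_\e\tilde U=-\cC(U^\e),\qquad\pa_tY+\Lambda_\e Y=-\cC(U),\qquad\tilde U(0)=Y(0)=(\PP m^{in},\vt^{in}).
\]
Both $U^\e$ and $\tilde U$ are bounded in $L^\infty_tH^{s-1}$, and $s\ge3$. So the frequencies $|k|>k_0$ are uniformly small in $H^1$. With \eqref{flux} we conclude that $U^\e-\tilde U\to0$ in $L^2_tH^1$.

By Assumption \ref{A2}(c) and dominated convergence in Fourier variables, also $Y-U\to0$ in $L^2_tH^1$. Both limits are uniform in time for the velocity, and for the temperature if $\kappa_0<\infty$.

\emph{Step 3: stability.} Let $Z=\tilde U-Y$. Then $U^\e-U=Z+r$ with $r\to0$ in $L^2_tH^1$. The field $u^\e$ and the velocity part of $Z$ are divergence-free, and $\Lambda_\e\ge0$. Hence
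\[
\frac12\frac d{dt}\|Z\|_0^2\le-\int\big(u^\e\cdot\nabla(Z+r)+(u^\e-u)\cdot\nabla U\big)\cdot Z\,dx\le C\|Z\|_0^2+C_B\|r\|_1\|Z\|_0 .
\]
As $Z(0)=0$, we get $Z\to0$ in $L^\infty_tL^2_x$. Interpolation with the $H^s$ bound gives the stated convergence of $U^\e$ on $(0,t_*)$. The convergence of $h^\e$ follows from \eqref{relax} and \eqref{l0}.

\emph{Step 4: the lifespan.} By Step 3 and \eqref{l0}, $\nabla\lambda-\nabla(v\cdot u+\psi\vt)\to0$ in $L^{p'}(0,t_*;L^\infty_x)$. Together with Lemma \ref{Lac}, this gives for small $\e$
\[
\|\nabla\lambda\|_{L^{p'}_tL^\infty_x}+\|\pa_\tau\lambda\|_{L^1_tL^\infty_x}\le C,
\]
where $C$ depends on $U$ and $T$ but not on $B$. By H\"older's inequality, \eqref{time} and $p<2$,
\[
\int_0^t\|\nabla\lambda\|_\infty\|\pa_\tau\lambda\|_{s-1}N\,dt'\le CN(t)\big(1+\|N\|_{L^2(0,t)}\big).
\]
Proposition \ref{Pen} and Young's inequality now yield
\[
N(t)^2\le C+C\int_0^t\big(1+\|\pa_\tau\lambda\|_\infty+\|\nabla\lambda\|_\infty\big)N^2\,dt' .
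\]
By Gronwall's lemma $N(t_*)\le B_0$ for small $\e$, with $B_0$ independent of $B$. Choose $B>B_0$. Since $N$ is continuous, the maximality of $t_*$ forces $t_*=T$.
\end{proof}

\end{document}
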